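\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\SA}{{\mathcal{A}}}
\newcommand{\SF}{{\mathcal{F}}}
\newcommand{\SG}{{\mathcal{G}}}
\newcommand{\SM}{{\mathcal{M}}}
\newcommand{\SO}{{\mathcal{O}}}
\newcommand{\PG}{\mathrm{P}\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\op}{\operatorname}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

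\title[Torelli theorem for a twistor line]{Torelli theorem for a single twistor line of the parabolic Deligne-Hitchin moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, up to pull-back under branched covers, a punctured Riemann surface is determined by one rank two twistor line with smooth spectral curve, and even by the monodromy matrices of that line along two loops.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface and $D\subset X$ a finite set. The parabolic Deligne-Hitchin moduli space of $(X,D)$ fibers over $\CC\PP^1$, with parabolic Higgs bundles over $\lambda=0$ and local systems on $X\setminus D$ over each $\lambda\in\CC^*$ \cite{Si,AG}. Biswas, G\'omez, Hoffmann and Logares \cite{BGHL} proved that, for empty $D$ and genus at least three, this complex space determines $X$ up to conjugation. Alfaya and G\'omez \cite{AG} obtained the parabolic theorem in rank two. Both proofs use the whole space, inside which they locate a moduli space of bundles.

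Here we show that in rank two a very small part of this structure already contains the curve. A section of the fibration, such as a twistor line, gives a family of representations $\rho_\lambda$ of $\pi_1(X\setminus D)$. We keep only two matrices $\rho_\lambda(a)$ and $\rho_\lambda(b)$, for $\lambda$ near $0$, and we forget the genus, the punctures, the weights and the loops $a$ and $b$. From these two matrix functions we recover the curve and all the remaining monodromy. The loops may lie in a single handle of a surface of very large genus. The only ambiguity is the unavoidable one, namely that local systems can be pulled back along branched covers.

As $\lambda\to0$ along a ray, $\rho_\lambda$ degenerates to an action on an $\RR$-tree in the sense of Morgan and Shalen \cite{MS}. The relation between such trees and the foliations of a quadratic differential is due to Daskalopoulos, Dostoglou and Wentworth \cite{DDW} for Higgs bundles, to Dumas \cite{Du} for projective structures, and to Katzarkov, Noll, Pandit and Simpson \cite{KNPS} for WKB problems. Dumas showed that the leaf space is not folded when the zeros are simple. The closest comparison of two different complex structures that we know is Baba's theorem \cite{Ba} that their holonomy varieties meet in a discrete set. Deformations of the curve along which an isomonodromic Higgs bundle varies holomorphically are studied in \cite{HSZ}. These comparisons involve the entire fundamental group of a fixed marked surface. Two loops only see a bounded part of the flat geometry, and our main task is to continue analytically beyond that part. We do so with scaling limits of subharmonic functions, as in the work of Azarin \cite{Az} and H\"ormander \cite{Ho}, and with the Phragm\'en-Lindel\"of principle, which plays a similar role in Bennewitz's proof of the Borg-Marchenko theorem \cite{Be}.

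We begin in Section \ref{section:Fam} with families of connections having a pole in the parameter. In Section \ref{section:Val} we attach a tree to every direction of the parameter, in such a way that distances vary subharmonically. Section \ref{section:Flat} assembles these trees into a flat surface on which the monodromy group acts. In Section \ref{section:Two} we prove that two monodromy matrices determine this surface, and we give an application to the sixth Painlev\'e equation.

Section \ref{section:DH} returns to the Deligne-Hitchin moduli space and contains the main result, of which the following is the principal case (see Theorem \ref{teo:DH}).

\begin{theorem}
Let $s$ and $s'$ be germs at $\lambda=0$ of holomorphic sections of rank two parabolic Deligne-Hitchin moduli spaces of $(X,D)$ and $(X',D')$, with monodromies $\rho_\lambda$ and $\rho'_\lambda$. Assume that the Higgs fields $\Phi$ and $\Phi'$ of $s(0)$ and $s'(0)$ have smooth spectral curves. Suppose that there are loops $a,b$ in $X\setminus D$, loops $a',b'$ in $X'\setminus D'$ and $C(\lambda)\in\GL(2,\CC)$, holomorphic for small $\lambda\ne0$, such that
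$$\rho_\lambda(a)=C\rho'_\lambda(a')C^{-1},\qquad \rho_\lambda(b)=C\rho'_\lambda(b')C^{-1},$$
and that these two matrices generate a Zariski dense subgroup of $\SL(2,\CC)$ for some $\lambda$.

Then there are branched covers $X\to X_0\leftarrow X'$ such that the projectivizations of $\rho_\lambda$ and $\rho'_\lambda$ are the pull-backs of one family of local systems on the complement of a finite subset of $X_0$. If neither $\det\Phi$ nor $\det\Phi'$ is a pull-back under a map of degree greater than one, then there is an isomorphism $(X,D)\cong(X',D')$ identifying the two projectivized families.
\end{theorem}

The condition on $\det\Phi$ holds for very general $(X,D,\Phi)$ of genus at least three. The density condition is topological: for empty $D$, any two non-commuting loops satisfy it (Corollary \ref{cor:faithful}). Smoothness of the spectral curve can be weakened to $\det\Phi$ having odd order at its zeros and at $D$, and we also treat all sections with nilpotent Higgs field and unbounded monodromy. We do not treat the remaining case, where $\det\Phi\neq0$ has even order at one of those points. Our data are monodromy matrices and not an abstract complex space, so the theorem and that of \cite{AG} are logically independent.

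\section{Families of connections}
\label{section:Fam}

Put $U=X\setminus D$, where $D$ may be empty. Let $\Delta$ be a disc with coordinate $\hbar$, which we shrink freely, and let $\Delta^*=\Delta\setminus\{0\}$.

\begin{definition}
\label{def:family}
A family of order $m\ge1$ on $(X,D)$ is a rank two holomorphic vector bundle on $U\times\Delta$ with a connection $\nabla$ along $U$, defined for $\hbar\ne0$, such that
\begin{enumerate}
\item $\hbar^m\nabla$ extends holomorphically to $\hbar=0$;
\item if $\theta$ is the trace-free part of $\hbar^m\nabla|_{\hbar=0}$, then the quadratic differential $q=-\det\theta$ is not identically zero and has at most simple poles at $D$.
\end{enumerate}
The family is admissible if one of the following holds:
\begin{enumerate}[(a)]
\item the zeros of $q$ are simple and $q$ has a pole at every point of $D$;
\item $m=1$, and $q$ has odd order at each of its zeros and at each point of $D$;
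\item $m=1$, and the family is isomorphic to its pull-back under $\hbar\mapsto-\hbar$.
\end{enumerate}
\end{definition}

Let $\SO$ be the ring of germs at $0$ of holomorphic functions on $\Delta^*$, and let $\SA\subset\SO$ be the subring defined by $\log|f|\le O(|\hbar|^{-m})$. Let $\SG$ be the group of $2\times2$ matrices over $\SA$ whose determinant is a nonzero meromorphic germ, and let $\PG$ be its quotient by the scalars.

Let $\widetilde U$ be the universal cover of $U$ and trivialize the bundle on $\widetilde U\times\Delta$. Remove the trace of the connection matrix, and let $\Psi(x,\hbar)$ be the fundamental solution that equals the identity at a base point. By Gronwall's inequality, $g_x=\Psi(x,\cdot)^{-1}$ lies in $\SL(2,\SA)$. The projective monodromy is a homomorphism $\rho:\pi_1(U)\to\PG$ such that
\begin{equation}
\label{eq:equiv}
g_{\gamma x}=\rho(\gamma)\,g_x\,k
\end{equation}
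up to a scalar, where $k=k(\gamma,x)$ is holomorphic and invertible at $\hbar=0$. We write $\Lambda$ for the image of $\rho$. Replacing every $g_x$ by $Cg_x$, with $C\in\SG$, conjugates $\rho$ and does not change the matrices $g_x^{-1}g_y$.

Away from the zeros of $q$ there are flat coordinates $w$ with $dw^2=q$, defined up to $w\mapsto\pm w+c$. A segment is a path that is straight in these coordinates. We need only the following elementary WKB estimate.

\begin{lemma}
\label{lemma:WKB}
Let $x,y\in\widetilde U$ be joined by a segment that contains no zero of $q$ and along which $w$ changes by $a$. Then, uniformly as $\hbar\to0$,
$$\log\|g_x^{-1}g_y\|=|\re(a\hbar^{-m})|+o(|\hbar|^{-m}).$$
\end{lemma}

\begin{proof}
Parametrize the segment by $[0,1]$ and diagonalize $\theta$ along it. The equation of parallel transport becomes $Y'=(\op{diag}(\tau,-\tau)+B)Y$, where $\tau=\pm a\hbar^{-m}$, $\sigma=\re\tau\ge0$ and $\|B\|\le\delta=O(|\hbar|^{1-m})$. The transport has norm at most $e^{\sigma+\delta}$. If $\sigma\ge\delta$, then $N=|Y_1|^2-|Y_2|^2$ satisfies
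$$N'\ge2(\sigma-\delta)|Y|^2\ge2(\sigma-\delta)N,$$
so the norm is at least $e^{\sigma-\delta}$. If $\sigma<\delta$, it is enough to note that $\|g_x^{-1}g_y\|\ge1$.
\end{proof}

For $0\neq f\in\SO$, the mean of $\log|f|$ on the circle $|\hbar|=\epsilon$ is a convex function of $\log\epsilon$. Hence
\begin{equation}
\label{eq:mean}
\op*{mean}_{|\hbar|=\epsilon}\log|f|\ge-O(|\log\epsilon|).
\end{equation}

\begin{lemma}
\label{lemma:conj}
Let $\Gamma\subset\PG$ be finitely generated and not virtually solvable. If $C:\Delta^*\to\PGL(2,\CC)$ is holomorphic and $C^{-1}\Gamma C\subset\PG$, then $C\in\PG$.
\end{lemma}

\begin{proof}
Lift $C$ to a matrix over $\SO$ with determinant $1$ or $\hbar$. For each generator we have $AC=eCA'$, with $A,A'\in\SG$ and $e\in\SO$. Taking determinants shows that $e$ is meromorphic. Since $\Gamma$ is absolutely irreducible, these linear equations determine $C$ up to a scalar. So $C$ is proportional to a matrix $C^0$ over $\SA$, and $C_{ij}^2=(C^0_{ij})^2\det C/\det C^0$.

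It remains to see that a holomorphic quotient $f_1/f_2$ of nonzero elements of $\SA$ lies in $\SA$. By \eqref{eq:mean}, the circle means of $\bigl|\log|f_i|\bigr|$ are $O(|\hbar|^{-m})$. The same is then true of $\log^+|f_1/f_2|$, and the mean value inequality on discs of radius $|\hbar|/2$ gives a pointwise bound.
\end{proof}

\section{Growth valuations and trees}
\label{section:Val}

Let $\LL=\{t=re^{i\varphi}:r>0,\ \varphi\in\RR\}$ be the Riemann surface of the logarithm. Through $\hbar=t^{-1/m}$, we regard the elements of $\SA$ as functions of $t$, defined for large $r$ and of period $2\pi m$ in $\varphi$. Put $t^*=re^{i(\varphi+\pi)}$. In the next statement, $[P]$ stands for $\max[P_{ij}]$ when $P$ is a matrix.

\begin{proposition}
\label{prop:val}
One can attach to each $f\in\SA$ a function $[f]:\LL\to[-\infty,\infty)$, with $[0]=-\infty$, so that the following hold.
\begin{enumerate}
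\item For $f\ne0$, the function $[f]$ is subharmonic, has period $2\pi m$ in $\varphi$, is bounded above by a multiple of $r$, and has nonnegative mean over a period of every annulus. It is zero if $f$ is meromorphic.
\item At every point, $[f_1f_2]=[f_1]+[f_2]$ and $[f_1+f_2]\le\max([f_1],[f_2])$.
\item If $\log\|P\|=|\re(at)|+o(r)$, then $[P]=|\re(at)|$.
\item If $P\ne0$ and $\log\|P\|\le c\,r\cos(\varphi-\varphi_0)+o(r)$ on the half-plane $|\varphi-\varphi_0|<\pi/2$, then $[P]=c'r\cos(\varphi-\varphi_0)$ on that half-plane, for a constant $c'\le c$.
\item If $m=1$, then $[f(-\hbar)](t)=[f](t^*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A sequence of subharmonic functions that is locally bounded above, and has no subsequence tending to $-\infty$ uniformly on compact sets, is relatively compact in $L^1_{\op{loc}}$, and its limits are subharmonic \cite[Theorem 4.1.9]{Ho}. Fix a nonprincipal ultrafilter $\omega$ on the positive integers. For $f\ne0$ define, in $L^1_{\op{loc}}$,
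$$v_f(t)=\lim_{j\to\omega}j^{-1}\log|f(jt)|,\qquad [f](t)=\lim_{j\to\omega}j^{-1}v_f(jt).$$
By \eqref{eq:mean} both limits exist and have nonnegative means on annuli. An equality or inequality between subharmonic functions that holds almost everywhere holds everywhere. This gives (1), (2), (3) and (5).

If $v\not\equiv-\infty$ is subharmonic on $\re t>0$ and $v\le c\re t$, then $j^{-1}v(jt)$ converges in $L^1_{\op{loc}}$ to $c'\re t$ for some $c'\le c$ \cite[Theorem 16.1.8]{Ho}. Applying this to $v_f$, for the nonzero entries $f$ of $P$, gives (4).
\end{proof}

For each $t$, the map $f\mapsto e^{[f](t)}$ is a multiplicative non-archimedean seminorm on $\SA$, trivial on $\CC$. It gives a homomorphism from $\SA$ to a complete algebraically closed valued field $K_t$ of residue characteristic zero. A nonzero element of $\SA$ has nonzero image for almost every $t$. Therefore a countable subgroup of $\PG$ embeds in $\PGL(2,K_t)$ for almost every $t$.

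Let $T_t$ be the metric completion of the Bruhat-Tits $\RR$-tree of $\PGL(2,K_t)$. Let $h_t(g)$ be the image of its base point under $g\in\SG$, and scale the metric so that
$$d_t(h_t(g),h_t(g'))=[g^{-1}g'](t).$$
We will use the following standard facts (see \cite{MS,CM}). A locally injective path in an $\RR$-tree is a geodesic. The displacement function of an isometry is convex. The axis of a hyperbolic isometry lies in every invariant subtree, and a finitely generated group without hyperbolic elements fixes a point of every invariant subtree. In $\PGL(2,K_t)$, an element is hyperbolic if and only if $|\tr^2/\det|>1$, and the stabilizer of a line is virtually abelian. A matrix whose eigenvalues are units with distinct residues fixes exactly a line. The fixed set of a nontrivial unipotent element is a horoball, which contains no line.

Let $\SF$ be the complete metric space associated with the pseudometric
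$$\sup_{t\in\LL}\ r^{-1}[g^{-1}g'](t)$$
on $\SG$. The group $\PG$ acts on $\SF$, and each $h_t$ extends to a continuous equivariant map $\SF\to T_t$. For $p,p'\in\SF$ put
$$u(p,p')(t)=d_t(h_t(p),h_t(p')).$$
This is a nonnegative subharmonic function of $t$, bounded by a multiple of $r$. It vanishes identically if and only if $p=p'$. The Phragm\'en-Lindel\"of principle for sectors gives the following.

\begin{lemma}
\label{lemma:PL}
If $u(p,p')$ vanishes on the rays $\varphi=\varphi_1$ and $\varphi=\varphi_2$, where $0<\varphi_2-\varphi_1<\pi$, then it vanishes on the sector between them.
\end{lemma}

\section{The flat surface of a family}
\label{section:Flat}

Fix an admissible family. For $2\le n\le\infty$, let $C_n$ be the flat cone of angle $n\pi$. It has polar coordinates $(s,\alpha)$, with $\alpha\in\RR$ taken modulo $n\pi$, and flat coordinate $w=\pm se^{i\alpha}$. The apex is called a cone point if $n\ge3$, and all other points are called regular. A segment is vertical for $t$ if $\re(t\,dw)$ vanishes on it.

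Let $\widehat X$ be the completion of $\widetilde U$ for the metric $|q|$, so that $\widehat X/\pi_1(U)=X$. Its cone points lie over the zeros of $q$ and over $D$. Suppose that $q$ has order $\nu-2$ at the image of a cone point $z$. If $z\in\widetilde U$, the angle at $z$ is $\nu\pi$. If $z$ lies over $D$, the angle is infinite and a deck transformation rotates the cone by $\nu\pi$. Fix $\epsilon>0$ such that the ball of radius $3\epsilon$ about each cone point is a ball in a cone.

\begin{definition}
A map $\iota$ from a convex subset of a CAT(0) flat cone surface to $\SF$ is taut if, for all points $p,p'$ and all $t\in\LL$,
\begin{equation}
\label{eq:taut}
u(\iota(p),\iota(p'))(t)=\int_{[p,p']}|\re(t\,dw)|,
\end{equation}
where $[p,p']$ is the geodesic from $p$ to $p'$.
\end{definition}

Taut maps are injective. By Lemma \ref{lemma:WKB} and Proposition \ref{prop:val}(3), the map $x\mapsto g_x$ is taut on every segment of regular points. So it extends to a $1$-Lipschitz map $F:\widehat X\to\SF$, which is taut on every flat convex region and on its closure. By \eqref{eq:equiv}, $F$ is equivariant. We first describe $F$ near a cone point.

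\begin{lemma}
\label{lemma:fold}
On the ball of radius $\epsilon$ about a cone point $z$, the map $F$ is the composition of a projection $(s,\alpha)\mapsto(s,\alpha\bmod n\pi)$ onto a ball in $C_n$ with a taut map, for some $2\le n\le\infty$.
\end{lemma}

\begin{proof}
For $k\in\ZZ$ consider the flat half-disc
$$\Sigma_k(t)=\{(s,\alpha):s\le\epsilon,\ |\alpha+\varphi-k\pi|\le\pi/2\},$$
which we call a sector at $z$. The map $h_tF$ sends it onto a geodesic $I_k(t)$ of length $\epsilon r$ starting at $h_tF(z)$. The point $(s,\alpha)$ goes to distance $sr\cos(\alpha+\varphi-k\pi)$. Fix $k$ and $l$, and let $L(t)$ be the length of $I_k(t)\cap I_l(t)$. We claim that either $L\equiv0$ or $L\equiv\epsilon r$.

For $\alpha\in\RR$, take $x=(\epsilon,\alpha)$ and $x'=(\epsilon,\alpha+(l-k)\pi)$. Let $H_\alpha\subset\LL$ be the half-plane $|\alpha+\varphi-k\pi|<\pi/2$, and put $b_\alpha=\epsilon r\cos(\alpha+\varphi-k\pi)$. On $H_\alpha$ we have
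$$[g_x^{-1}g_{x'}]=2b_\alpha-2\min(L,b_\alpha).$$
We can join $x$ to $x'$ by two radial segments and an arbitrarily short polygonal path around $z$. So Lemma \ref{lemma:WKB} gives $\log\|g_x^{-1}g_{x'}\|\le2b_\alpha+o(r)$ on $H_\alpha$. By Proposition \ref{prop:val}(4),
$$\min(L,b_\alpha)=c(\alpha)b_\alpha\quad\text{on }H_\alpha,\qquad 0\le c(\alpha)\le1.$$
If $c(\alpha)=1$ for all $\alpha$, then $L\equiv\epsilon r$. Suppose that $c(\alpha)<1$, so that $L=c(\alpha)b_\alpha$ on $H_\alpha$. For $\alpha'\ne\alpha$ close to $\alpha$ we have $L<b_{\alpha'}$ on the central ray of $H_\alpha$, so $c(\alpha')<1$ too. Then $c(\alpha)b_\alpha=c(\alpha')b_{\alpha'}$ on an open set, which forces $c(\alpha)=0$. Now $L=0$ on $H_\alpha$, so $c(\alpha')=0$ whenever $|\alpha'-\alpha|<\pi$. Repeating this gives $L\equiv0$, and the claim is proved.

Write $k\approx l$ if $L\equiv\epsilon r$. This is an equivalence relation on $\ZZ$. The central radii of $\Sigma_k(t)$ and $\Sigma_{k+1}(t)$ form the diameter of a flat half-disc, so $k\not\approx k+1$. The relation is invariant under translation by $2m$, because $u$ is periodic. It is also invariant under translation by $\nu$, because the rotation by $\nu\pi$ is the identity or a deck transformation.

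In fact it is invariant under translation by $1$. In case (b) of Definition \ref{def:family}, the numbers $2m$ and $\nu$ are coprime. In case (a), either $\nu=1$, or $\nu=3$ and $k\approx k+3$, and then $\approx$ can only be congruence modulo $3$. In case (c), Proposition \ref{prop:val}(5) shows that $u(F(x),F(y))$ takes the same value at $t$ and at $t^*$, while $\Sigma_{k+1}(t^*)=\Sigma_k(t)$.

So $\approx$ is congruence modulo some $n\ge2$, where $n=\infty$ means equality. It follows that $F(s,\alpha)=F(s,\alpha+n\pi)$ when $n$ is finite. Two points of $C_n$ at angular distance at most $\pi$ lie in a flat half-disc, where \eqref{eq:taut} is known. Otherwise their geodesic passes through the apex, and they lie in inequivalent sectors, whose images meet only at $h_tF(z)$. So \eqref{eq:taut} holds in this case too.
\end{proof}

By a \emph{germ} we mean the germ of a taut map at a point of a cone, up to isometries preserving $\pm dw$. Germs have a unique continuation property.

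\begin{lemma}
\label{lemma:cont}
Let $\iota$ and $\iota'$ be taut maps on open convex subsets of cones. Let $c$ and $c'$ be segments of equal length in these sets, parametrized by $[0,1]$, whose interior points are regular. Suppose that for one $s\in(0,1)$ the germs at $c(s)$ and $c'(s)$ agree, through an isometry taking $c$ to $c'$. Then they agree for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
First let $\iota$ and $\iota'$ be taut on a convex open set $\Omega\subset\CC$ and equal on the disc $|w|<\delta$. Let $b\in\Omega$. If $|\re(tb)|<\delta r$, there is $b_0$ in the disc with $\re(tb_0)=\re(tb)$, and then
$$h_t\iota(b)=h_t\iota(b_0)=h_t\iota'(b_0)=h_t\iota'(b).$$
The other values of $t$ fill sectors of opening less than $\pi$. By Lemma \ref{lemma:PL}, $\iota(b)=\iota'(b)$. So $\iota=\iota'$ on $\Omega$.

Applying this to a chain of discs proves the lemma for $0<s<1$. At an endpoint, apply it to a chain of small overlapping half-discs centered there. We find that $\iota$ and $\iota'$ agree in polar coordinates, for small radius and all $\alpha\in\RR$. By injectivity, each of the two cone angles is the least period in $\alpha$ of this common map. So the angles are equal and the germs agree.
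\end{proof}

\begin{proposition}
\label{prop:surface}
The map $F$ factors as $\widehat X\to S\to\SF$, where $S$ is a complete CAT(0) flat cone surface, the first map is surjective and is locally a projection of cones, and the second map is taut. If the surfaces $S$ and $S'$ of two admissible families of order $m$ have one germ in common, then they have the same germs.
\end{proposition}

\begin{proof}
Call \emph{charts} the taut maps of Lemma \ref{lemma:fold} and the restrictions of $F$ to flat discs of radius $\epsilon/2$. Let $S$ be the set of all germs of charts. The domain of each chart injects into $S$, and there is a natural surjection $\widehat X\to S$. Each $p\in S$ lies in a chart that contains the ball of radius $\epsilon/2$ about $p$.

A polygonal path in $S$ is a concatenation of segments of charts with regular interiors. Such a path of length less than $\epsilon/2$ starting at $p$ stays in the chart just chosen. Indeed, each successive segment begins in that chart. By Lemma \ref{lemma:cont} it follows the corresponding segment of the chart until it ends or reaches the apex. If it reaches the apex at an interior point, then the apex is regular and the lemma applies again.

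Hence polygonal paths define a length metric on $S$ whose balls of radius $\epsilon/8$ are isometric to balls in cones. So $S$ is connected, complete and locally CAT(0), and its cone points are at least $\epsilon/2$ apart. By the Cartan-Hadamard theorem \cite[II.4.1]{BH}, its universal cover is CAT(0).

A geodesic in the universal cover is a finite union of segments. If none of them is vertical for $t$, its image in $T_t$ is locally injective and is therefore a geodesic. So \eqref{eq:taut} holds for almost every $t$, and hence for all $t$, since both sides are subharmonic. The map from the universal cover to $\SF$ is thus taut, and in particular injective. It factors through $S$, so $S$ is simply connected.

Finally, the argument of the second paragraph shows that a polygonal path of $S$ which starts at a germ of $S'$ stays in $S'$, and conversely.
\end{proof}

We regard $S$ as a subset of $\SF$. Let $G\subset\PG$ be the group of elements that preserve its set of germs. It contains $\Lambda$, and it acts on $S$ by isometries of the local form $w\mapsto\pm w+c$. Such an isometry is the identity if it fixes a segment pointwise.

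\begin{lemma}
\label{lemma:faithful}
If $S$ has no cone point, then $\Lambda$ is virtually abelian. If $S$ has a cone point, then $G$ acts faithfully on $S$.
\end{lemma}

\begin{proof}
In the first case $S$ is a plane, so $\Lambda$ preserves the line $h_t(S)$. It is enough to choose $t$ such that $\Lambda$ embeds in $\PGL(2,K_t)$.

In the second case, let $g\in\SG$ fix $S$ pointwise. Then $[g_x^{-1}gg_x]=0$ for regular $x$, so $\delta=(\tr g)^2-4\det g$ satisfies $[\delta]\le0$. If $\delta\ne0$, then $[\delta]\equiv0$ by Proposition \ref{prop:val}(1). The eigenvalues of $g$ in $K_t$ are then units with distinct residues, and $g$ fixes only a line. This is impossible, since $h_t(S)$ branches at the image of a cone point.

So $\delta=0$. If $g$ is not scalar, it is a nontrivial unipotent element of $\PGL(2,K_t)$ for almost every $t$, and it fixes no line pointwise. But $S$ has only countably many cone points, so it contains complete straight lines that are not vertical, and their images are lines in $h_t(S)$. Hence $g$ is scalar.
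\end{proof}

\begin{proposition}
\label{prop:quotient}
Suppose that $S$ has a cone point, and let $\Lambda_0$ be a group with $\Lambda\subset\Lambda_0\subset G$. Then $X_0=S/\Lambda_0$ is a compact Riemann surface and the natural map $f:X\to X_0$ is holomorphic and nonconstant. The differential $q$ is a pull-back under $f$. Outside a finite set, $S\to X_0$ is a Galois covering with group $\Lambda_0$, and $\rho$ is the pull-back of its monodromy.
\end{proposition}

\begin{proof}
The stabilizer of a cone point acts by rotations through multiples of $\pi$. So a regular point close to a cone point has a discrete orbit and trivial stabilizer. The isometry group of the connected Riemannian surface $S^{\op{reg}}$ acts properly. Hence $\Lambda_0$ is a discrete subgroup of it, and $S^{\op{reg}}/\Lambda_0$ is a Riemann surface to which $dw^2$ descends.

A cone point of infinite angle comes from a point of $D$, so its stabilizer in $\Lambda$ is nontrivial. Therefore a small punctured neighborhood of any cone point has a punctured disc as its quotient. Filling in these discs makes $X_0$ a Riemann surface. The map $f$ is continuous, surjective, and holomorphic outside a finite set. So $X_0$ is compact and $f$ is holomorphic. The last assertion holds because $\widehat X\to S$ is equivariant with respect to $\rho$.
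\end{proof}

\begin{corollary}
\label{cor:faithful}
Suppose that the family is of type (a), and that $q$ has a zero or $\Lambda$ is not virtually abelian. For $x\in D$, let $\gamma_x$ be a loop around $x$ and let $n_x$ be the order of $\rho(\gamma_x)$. Then $n_x\ge2$, the kernel of $\rho$ is normally generated by the elements $\gamma_x^{n_x}$ with $n_x<\infty$, and $S/\Lambda=X$.
\end{corollary}

\begin{proof}
At a simple zero, Lemma \ref{lemma:fold} holds with $n=3$. So in both cases $S$ has a cone point and $\Lambda$ acts faithfully. It follows that the integer $n$ at a point over $x\in D$ is $n_x$. Let $N$ be the normal subgroup in the statement. Then $\widehat X/N\to S$ is a local isometry of complete, locally CAT(0) length spaces, and hence a covering \cite[I.3.28]{BH}. It is an isomorphism because $S$ is simply connected.
\end{proof}

\section{Families with two monodromies in common}
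\label{section:Two}

Let $\Gamma\subset\Lambda$ be finitely generated and not virtually solvable. We call $t$ \emph{generic} if $\Gamma$ embeds in $\PGL(2,K_t)$ and no segment joining two cone points of $S$ is vertical for $t$. Almost every $t$ is generic.

\begin{lemma}
\label{lemma:generic}
Let $t$ be generic.
\begin{enumerate}
\item Every branch point of the tree $h_t(S)$ is the image of a cone point $p$, and every direction of $h_t(S)$ at that point is the direction of a sector at $p$.
\item Some element of $\Gamma$ is hyperbolic on $T_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:taut}, two points of $S$ have the same image if and only if their geodesic is vertical. So a fiber of $h_t$ is either a vertical line of regular points or the union of the vertical rays from one cone point.

Choose a point $p$ in a fiber, taking the cone point if there is one. The geodesic from $p$ to a point outside the fiber runs vertically to some point $y$ and then enters a sector at $y$. Sliding a small sector along the vertical segment from $y$ to $p$ does not change its direction in the tree. So every direction at $h_t(p)$ comes from a sector at $p$. A regular point has only two sectors, and this proves (1).

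If (2) fails, then $\Gamma$ fixes a point of $h_t(S)$ and preserves its fiber. By Lemma \ref{lemma:faithful}, $\Gamma$ is then a group of rotations about a cone point, or it acts faithfully by isometries on a line. In both cases it is virtually abelian, which is a contradiction.
\end{proof}

The next proposition is the central step. Two families with a common subgroup give the same points of $T_t$ for some values of $t$. The symmetry of \eqref{eq:taut} under $t\mapsto t^*$ then supplies enough further values to apply Lemma \ref{lemma:PL}.

\begin{proposition}
\label{prop:match}
Consider two admissible families of order $m$, with groups $\Lambda,\Lambda'\subset\PG$ and surfaces $S,S'\subset\SF$. If $\Lambda\cap\Lambda'$ contains a finitely generated group $\Gamma$ that is not virtually solvable, then $S$ and $S'$ have the same germs.
\end{proposition}

\begin{proof}
Let $t$ be generic for both families. Choose $\gamma\in\Gamma$ hyperbolic on $T_t$, with axis $A_t$. Since $\Gamma$ is not virtually abelian, there is $\beta\in\Gamma$ with $\beta A_t\ne A_t$. Both lines lie in $h_t(S)\cap h_t(S')$. So some point of $A_t$ is a branch point of both trees.

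By Lemma \ref{lemma:generic}, this point is the image of cone points $p\in S$ and $p'\in S'$. Moreover, there are sectors at $p$ and at $p'$ whose images start along $A_t$ in the same direction. Take flat coordinates on these sectors, centered at $p$ and $p'$, with signs chosen so that $\re(tw)\ge0$. Let $y(b)\in S$ and $y'(b)\in S'$ be the points with coordinate $b$. There is then an open disc $B\subset\CC$, with rational center and radius, such that
\begin{equation}
\label{eq:meet}
h_t(y(b))=h_t(y'(b))\in A_t\qquad\text{for all }b\in B.
\end{equation}
There are only countably many possibilities for $(\gamma,\beta,B,y,y')$. So one of them occurs for a set of $t$ of positive measure, and in particular for two values $t_1$ and $t_2$ whose arguments $\varphi_1$ and $\varphi_2$ differ modulo $\pi$.

Fix $b\in B$, and write $y=y(b)$ and $y'=y'(b)$. Let $t=re^{i\varphi}$ be $t_1$ or $t_2$, and let $\tau=cre^{i(\varphi+k\pi)}$, with $c>0$ and $k\in\ZZ$. We claim that $h_\tau(y)=h_\tau(y')$. For $g,g'\in\Gamma$, tautness of $S$ and of $S'$ together with \eqref{eq:meet} gives
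\begin{equation}
\label{eq:orbit}
u(gy,g'y)(\tau)=c\,u(gy,g'y)(t)=c\,u(gy',g'y')(t)=u(gy',g'y')(\tau).
\end{equation}
In a tree, the condition $d(e,\gamma^2e)=2d(e,\gamma e)>0$ means that $\gamma$ is hyperbolic and that $e$ lies on its axis. So $\gamma$ has an axis $A_\tau\subset T_\tau$, and it contains $h_\tau(y)$ and $h_\tau(y')$.

Consider the convex function $\psi(e)=d_\tau(e,\beta e)$ on $A_\tau$. By \eqref{eq:orbit},
$$\psi(\gamma^jh_\tau(y))=\psi(\gamma^jh_\tau(y'))\qquad\text{for all }j\in\ZZ.$$
These numbers are $c$ times the corresponding numbers at $t$, which are unbounded because $\beta A_t\ne A_t$. So $\psi$ is strictly monotone near one end of $A_\tau$. Taking $|j|$ large, with the appropriate sign, proves the claim.

Thus $u(y,y')$ vanishes on all the rays with argument in $(\varphi_1+\pi\ZZ)\cup(\varphi_2+\pi\ZZ)$. Consecutive rays are less than $\pi$ apart, so $y=y'$ by Lemma \ref{lemma:PL}. This holds for every $b\in B$. Hence $S$ and $S'$ have a germ in common, and Proposition \ref{prop:surface} applies.
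\end{proof}

\begin{theorem}
\label{teo:families}
Let $\rho$ and $\rho'$ be the projective monodromies of admissible families of orders $m$ and $m'$ on $(X,D)$ and $(X',D')$, with quadratic differentials $q$ and $q'$. Suppose that
$$\rho(a)=C\rho'(a')C^{-1},\qquad\rho(b)=C\rho'(b')C^{-1}$$
for some loops $a,b,a',b'$ and some holomorphic $C:\Delta^*\to\PGL(2,\CC)$. Suppose that the group $\Gamma$ generated by $\rho(a)$ and $\rho(b)$ is not virtually solvable.

Then $m=m'$, and there are a compact Riemann surface $X_0$, nonconstant holomorphic maps $f:X\to X_0$ and $f':X'\to X_0$, a meromorphic quadratic differential $q_0$ on $X_0$ and a holomorphic family $\rho_0$ of $\PGL(2,\CC)$-local systems on the complement of a finite subset of $X_0$, such that
$$q=f^*q_0,\qquad q'=f'^*q_0,\qquad\rho\cong f^*\rho_0,\qquad\rho'\cong f'^*\rho_0.$$
\end{theorem}

\begin{proof}
The hypotheses are symmetric, so we may assume that $m\ge m'$. We work with the ring $\SA$ of order $m$. If $m>m'$, then for every element of $\Gamma$ the function $\tr^2/\det$ has logarithm at most $o(r)$. By Proposition \ref{prop:val}(4), no element of $\Gamma$ is hyperbolic on any $T_t$. This contradicts Lemma \ref{lemma:generic}, so $m=m'$.

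By Lemma \ref{lemma:conj}, $C\in\PG$. Multiply the matrices $g_x$ of the second family by $C$. Then $\Gamma\subset\Lambda\cap\Lambda'$, and $S=S'$ by Proposition \ref{prop:match}. The group $\Lambda_0$ generated by $\Lambda$ and $\Lambda'$ is contained in $G$. It is finitely generated, so its elements are defined on a common punctured disc. By Lemma \ref{lemma:faithful}, $S$ has a cone point. Now apply Proposition \ref{prop:quotient} to both families, with this group $\Lambda_0$.
\end{proof}

If both families are of type (a) and $\Lambda=\Lambda'$, then $f$ and $f'$ are isomorphisms by Corollary \ref{cor:faithful}. This has a consequence for the sixth Painlev\'e equation. Fix $\theta_1,\dots,\theta_4\in\CC\setminus\ZZ$. Let $\SM(x)$ be the algebraic surface of irreducible logarithmic $\SL(2,\CC)$-connections on $\PP^1$ with poles at $0,1,x,\infty$ and residue eigenvalues $\pm\theta_i/2$. Along a path from $x$ to $x'$ in $\CC\setminus\{0,1\}$, the Painlev\'e flow is the biholomorphism $\SM(x)\to\SM(x')$ that preserves the monodromy.

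\begin{corollary}
\label{cor:PVI}
Let $Z\subset\SM(x)$ be an irreducible closed algebraic curve containing a connection with Zariski dense monodromy. If $x'\ne x$, then the image of $Z$ in $\SM(x')$ is not algebraic.
\end{corollary}

\begin{proof}
Suppose that the image $Z'$ is algebraic. The biholomorphism between the normalizations of $Z$ and $Z'$ extends to their smooth completions. Some trace of the monodromy is nonconstant, and hence unbounded near some point at infinity. After a finite base change, both curves carry algebraic families of connections on a punctured neighborhood of that point. Let $\hbar$ be a local parameter there.

In a rational frame $e_1,e_2$ built from a cyclic vector, the first family has the form $\nabla_{d/dz}e_1=ce_1+e_2$, $\nabla_{d/dz}e_2=Qe_1+ce_2$. The function $2c$ is a logarithmic derivative in $z$, so it has no pole along $\hbar=0$. After a further base change, $Q$ has a pole of order $2m\ge0$ along $\hbar=0$. Extend the bundle across $\hbar=0$ as the reflexive sheaf generated by $e_1$ and $\hbar^me_2$ at the generic point of that fiber. This sheaf is locally free, and $\hbar^m\nabla$ extends to it, with logarithmic poles, by Hartogs' theorem.

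Since a trace is unbounded, $m>0$. The residue eigenvalues of $\hbar^m\nabla$ tend to zero, so $q=\hbar^{2m}Q|_{\hbar=0}\,dz^2$ has at most simple poles. A nonzero such differential has exactly four poles and no zeros. So the family is of type (a), and the same argument applies to $Z'$.

The two monodromies are irreducible and conjugate for each $\hbar$, so they are holomorphically conjugate. Their group is not virtually solvable, since the relations in it hold along all of $Z$. By Proposition \ref{prop:match} and Corollary \ref{cor:faithful}, used as in the proof of Theorem \ref{teo:families}, both spheres are identified with $S/\Lambda$. Each puncture is the image of the fixed point of its local monodromy, so the identification respects the labels of the punctures. Hence $x=x'$.
\end{proof}

\section{The parabolic Deligne-Hitchin moduli space}
\label{section:DH}

Fix weights $0\le\alpha_1(x)<\alpha_2(x)<1$ at each $x\in D$. Over $\lambda\in\CC$, the space $\SM_{\op{DH}}(X,2,\alpha)$ of \cite{AG} parametrizes parabolic $\lambda$-connections with fixed determinant whose residue at $x$ has eigenvalues $\lambda\alpha_i(x)$. A germ $s$ of a holomorphic section through a stable Higgs bundle $(E,E_\bullet,\Phi)$ is represented by a holomorphic family $\nabla_\lambda$ of such $\lambda$-connections, with $\nabla_0=\Phi$. The twistor line through $(E,E_\bullet,\Phi)$ is an example. We denote by $\rho_\lambda$ the monodromy of $\lambda^{-1}\nabla_\lambda$.

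\begin{definition}
The germ $s$ is admissible if one of the following holds:
\begin{enumerate}[(i)]
\item $\det\Phi\ne0$, and as a quadratic differential it has odd order at each of its zeros and at each point of $D$;
\item $\det\Phi=0$, and $\tr\rho_\lambda(\gamma)$ is unbounded as $\lambda\to0$ for some loop $\gamma$.
\end{enumerate}
\end{definition}

The residues of $\Phi$ are nilpotent, so $\det\Phi$ has at most simple poles. In case (i), $\lambda^{-1}\nabla_\lambda$ is therefore a family of type (b), with $\hbar=\lambda$ and $q=-\det\Phi$. If the spectral curve is smooth, then (i) holds and the family is also of type (a).

\begin{lemma}
\label{lemma:nilp}
In case (ii), $\rho_{\hbar^2}$ is the monodromy of a family of type (c).
\end{lemma}

\begin{proof}
The traces are unbounded, so $\Phi\ne0$. Let $N\subset E$ be its kernel. In a local frame $e_1,e_2$ with $e_1$ spanning $N$ at $\lambda=0$, the connection $\lambda^{-1}\nabla_\lambda$ has matrix
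$$\begin{pmatrix}\omega_{11}&\lambda^{-1}\omega_{12}\\ \omega_{21}&\omega_{22}\end{pmatrix},$$
where the $\omega_{ij}$ are holomorphic in $\lambda$ and $\omega_{12}|_{\lambda=0}\ne0$. Consider the bundle of sections whose value at $\lambda=0$ lies in $N$. It has the frame $e_1,\lambda e_2$. If $\omega_{21}|_{\lambda=0}$ vanished, the connection would be holomorphic at $\lambda=0$ on this bundle, and the traces would be bounded. So it does not vanish.

Put $\lambda=\hbar^2$ and take instead the sections whose value at $\hbar=0$ lies in $N$. This rescaling is standard; compare \cite{Sc}. In the frame $e_1,\hbar e_2$, the off-diagonal entries are $\hbar^{-1}\omega_{12}$ and $\hbar^{-1}\omega_{21}$. We obtain a family of order one with $q=\omega_{12}\omega_{21}|_{\lambda=0}\ne0$. The differential $q$ has at most simple poles, because $\hbar$ times the connection is logarithmic with residue eigenvalues $\hbar\alpha_i(x)$. The construction is invariant under $\hbar\mapsto-\hbar$.
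\end{proof}

So every admissible germ has a quadratic differential $q$. We call the germ \emph{primitive} if $q$ is not the pull-back of a meromorphic quadratic differential under a map of degree greater than one. We are ready for the main theorem.

\begin{theorem}
\label{teo:DH}
Let $s$ and $s'$ be admissible germs of sections of $\SM_{\op{DH}}(X,2,\alpha)$ and $\SM_{\op{DH}}(X',2,\alpha')$. Suppose that there are loops $a,b$ in $X\setminus D$, loops $a',b'$ in $X'\setminus D'$ and $C(\lambda)\in\GL(2,\CC)$, holomorphic for small $\lambda\ne0$, such that
$$\rho_\lambda(a)=C\rho'_\lambda(a')C^{-1},\qquad \rho_\lambda(b)=C\rho'_\lambda(b')C^{-1},$$
and that these two matrices generate a Zariski dense subgroup of $\SL(2,\CC)$ for some $\lambda$.

Then there are nonconstant holomorphic maps $f:X\to X_0$ and $f':X'\to X_0$ to a compact Riemann surface such that the projectivizations of $\rho_\lambda$ and $\rho'_\lambda$ are the pull-backs of one holomorphic family of local systems on the complement of a finite subset of $X_0$. If $s$ and $s'$ are primitive, then there is an isomorphism $(X,D)\cong(X',D')$ that identifies the two quadratic differentials and the two projectivized families.
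\end{theorem}

\begin{proof}
The group $\Gamma$ generated by the two germs of matrices has a Zariski dense specialization, so it is not virtually solvable.

Suppose that one germ is of type (i) and the other of type (ii). By Lemma \ref{lemma:nilp}, the traces of the elements of $\Gamma$ have logarithm at most $O(|\lambda|^{-1/2})$. As in the proof of Theorem \ref{teo:families}, this contradicts Lemma \ref{lemma:generic} for the germ of type (i). So the two germs have the same type, and Theorem \ref{teo:families} applies with $\lambda=\hbar$ or with $\lambda=\hbar^2$. In both cases $\Lambda_0$ consists of functions of $\lambda$. This proves the first assertion.

If $s$ and $s'$ are primitive, then $f$ and $f'$ have degree one. Since $0<\alpha_2(x)-\alpha_1(x)<1$, the set $D$ consists exactly of the points around which the projective monodromy is nontrivial, and the same is true of $D'$. So $f'^{-1}\circ f$ maps $D$ onto $D'$.
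\end{proof}

Primitivity is the usual situation. Let $X$ have genus $g$, let $d=|D|$, and let $q$ be of type (a). The spectral curve has genus $4g-3+d$. If $q$ is a pull-back of degree greater than one, then so is the form $\sqrt q$ on the spectral curve, and by the Riemann-Hurwitz formula its periods generate a group of rank at most $4g-2+d$. On the other hand, periods are local coordinates on the space of triples $(X,D,q)$, so this rank is $6g-6+2d$ for a very general triple. Hence a very general triple is primitive whenever $2g+d>4$.

Some restriction on the rank is needed. Take twistor lines $V_\lambda$ and $V'_\lambda$ of irreducible rank two local systems on curves $Y$ and $Y'$, and restrict $V_\lambda\boxtimes V'_\lambda$ to the smooth members of a Lefschetz pencil on $Y\times Y'$. This gives irreducible twistor lines of rank four, on curves that vary in moduli, which have the same monodromy along every loop.

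\end{document}
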